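\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\sS}{\mathsf S}
\newcommand{\sT}{\mathsf T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\begin{center}
{\Large\bf Quarter BPS Dyons of Arbitrary Charge\\[1ex] in CHL Models of Composite Order}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We find a necessary and sufficient condition for a half BPS spectrum to be the wall crossing data of a vector valued Siegel modular form of negative weight. The condition is a sum rule which follows from Weyl reflection symmetry, and the form is then unique. With its help we propose the index of quarter BPS dyons of every charge, in all sectors and for any torsion, in the $\Z_N$ CHL models with $N\le 8$. Such a formula was previously available for $N=1$ and prime $N$. We prove that ours is invariant under T-duality, S-duality and Fricke duality, obeys the wall crossing formula for all primitive and non-primitive decays, and reproduces the black hole entropy. For $N=4$ and $N=6$ all the ingredients are found in closed form.
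\end{abstract}

\tableofcontents

\section{Introduction and summary}

Banerjee, Sen and Srivastava \cite{BSS} formulated the constraints that duality, wall crossing and black hole entropy impose on dyon partition functions in $\mathcal N=4$ string theory. They found a solution for torsion two dyons in heterotic string theory on $T^6$, and this was soon extended to arbitrary torsion \cite{BSS2,DGM}. In the $\Z_N$ CHL models the partition function $1/\widetilde\Phi$ of twisted sector dyons of unit torsion is known \cite{DJS,Review}. The most complete result beyond this is due to Bossard, Cosnier-Horeau and Pioline \cite{BCP}, who proposed the index for all charge orbits when $N=2,3,5,7$. The untwisted sector for $N=2$ was studied further in \cite{FKN}. We know of no such formula for composite $N$, nor of a general criterion for the constraints to be solvable. This paper supplies a criterion and uses it to treat $N=4,6,8$, the remaining orders of symplectic automorphisms of K3.

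Let $\Lambda$ be the magnetic charge lattice, $\Lambda^*$ the electric one and $D=\Lambda^*/\Lambda$. We write $e(x)=e^{2\pi ix}$, $q=e(\tau)$ and $\Omega=\left(\begin{smallmatrix}\rho&v\\ v&\sigma\end{smallmatrix}\right)$. Our results are the following.

\begin{enumerate}
\item {\bf Existence and uniqueness.} Let $F$ be a weakly holomorphic modular form of weight $-k-2$, $k>0$, for the Weil representation of any discriminant form $D$ of signature $2k$ mod 4. A Siegel modular form $Z$ of weight $-k$ with
\begin{equation}\label{pole}
Z(\Omega)=\frac{F(\rho)\otimes F(\sigma)}{(2\pi i v)^2}+O(1),
\end{equation}
and with no poles except the $Sp(2,\Z)$ images of this one, exists if and only if $F$ obeys the sum rule \eqref{rule}. It is unique.

\item {\bf The index.} For each $N\le8$ this yields a Siegel modular form $Z_K$ for every Lagrangian subgroup $K\subset(\Z/N)^4$. For linearly independent $Q\in\Lambda^*$, $P\in\Lambda$ we propose
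\begin{equation}\label{main}
d(Q,P)=(-1)^{Q\cdot P+1}
\sum_{\substack{Q\in R\subset\Lambda^*,\ P\in S\subset\Lambda\\ NR\subset S\subset R}}
[R:\Z Q+\Z P]\; z(R,S).
\end{equation}
The sum is finite and runs over pairs of rank two lattices. The number $z(R,S)$, defined in \eqref{zdef}, is a sum of Fourier coefficients of the $Z_K$.

\item {\bf Duality.} The index \eqref{main} is invariant under $O(\Lambda)$, under $\Gamma_0(N)$ and under the Fricke duality of \cite{PV}, all acting on both charges and moduli.

\item {\bf Wall crossing.} It jumps only at decays into two half BPS charges $\gamma_i=(Q_i,P_i)$. With $\langle\gamma_1,\gamma_2\rangle=Q_1\cdot P_2-Q_2\cdot P_1$, the jump is
\begin{equation}\label{wc}
\Delta d=(-1)^{\langle\gamma_1,\gamma_2\rangle+1}\langle\gamma_1,\gamma_2\rangle
\sum_{n_1|\gamma_1}d_h(\gamma_1/n_1)\sum_{n_2|\gamma_2}d_h(\gamma_2/n_2),
\end{equation}
as required by \cite{SenWC}. Here $d_h$ is an explicit duality invariant function, equal to the perturbative half BPS index on electric charges.

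\item {\bf Black hole entropy.} For large charges of bounded torsion and generic ratios $Q^2:Q\cdot P:P^2$, the index at the attractor point differs from that of twisted sector dyons by $O(e^{(1/2+\epsilon)S_0})$, where $S_0=\pi\sqrt{Q^2P^2-(Q\cdot P)^2}$.
\end{enumerate}

Statements 1, 3, 4 and 5 are proved below. As in \cite{BSS,BCP}, the identification of \eqref{main} with the physical index is a proposal and is not derived from a microscopic count. We show that it is the only formula of the type used in \cite{BCP} with a natural symmetry and the correct perturbative spectrum. For composite $N$ some half BPS charges are not related to electric ones by the dualities in item 3, and there the values of $d_h$ are predictions. We have not proved that \eqref{main} is always an integer, and for $N=8$ we have no closed form for some of the $Z_K$.

\section{The partition function from its poles}\label{s2}

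Let $D$ be as in item 1, with quadratic form $\mu^2/2$ and bilinear form $\mu\cdot\nu$ taken mod 1. Forms of genus one and two take values in $\C[D]$ and $\C[D^2]$. The slash operator includes the Weil representation, normalized so that the theta series of a positive definite lattice with discriminant form $D$ is invariant. We write
\[
F=\sum_{\mu\in D}\ \sum_{m\in\mu^2/2+\Z}c(\mu,m)\,q^m\ket\mu .
\]
The coefficients are even in $\mu$, vanish for $m<-m_0$ with some $m_0>0$, and are bounded by $\exp O(1+\sqrt{|m|})$.

The stabilizer of $v=0$ is generated by $SL(2,\Z)^2$ and $\rho\leftrightarrow\sigma$, and it preserves \eqref{pole}. So \eqref{pole} prescribes a polar part on each image
\begin{equation}\label{div}
n_2(\rho\sigma-v^2)+jv+n_1\sigma-m_1\rho+m_2=0,\qquad m_1n_1+m_2n_2+j^2/4=1/4 .
\end{equation}
For $n_2\ne0$ this says $\det(n_2\Omega+B)=-1/4$ with $B$ real symmetric. Hence on such a divisor $Y=\operatorname{Im}\Omega$ obeys
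\begin{equation}\label{deep}
\det Y\le 1/(4n_2^2).
\end{equation}
We shall often use the following consequence of the Koecher principle.

\medskip\noindent
(U) {\it Two meromorphic Siegel modular forms of the same negative weight, for subgroups of finite index, coincide if their difference has no poles.}
\medskip

This gives the uniqueness of $Z$. For the Igusa form $\Phi_{10}$ such uniqueness is well known, see \cite{PVZ}. The issue is existence.

\subsection{Chambers and the sum rule}

A {\it label} $t=(\mu,T)$ consists of a homomorphism $\mu:\Z^2\to D$ and a rational quadratic form $T$ on $\Z^2$ with $T(x)\equiv\mu(x)^2/2$ mod 1. The values of $T$ have bounded denominators. With $\varepsilon_1,\varepsilon_2$ the standard basis, put
\begin{gather*}
T(x,y)=T(x+y)-T(x)-T(y),\qquad c_t(x)=c(\mu(x),T(x)),\\
\mathbf e^t=e\big(\rho T(\varepsilon_1)+\sigma T(\varepsilon_2)+vT(\varepsilon_1,\varepsilon_2)\big)\ket{\mu(\varepsilon_1),\mu(\varepsilon_2)} .
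\end{gather*}
The sum rule is the requirement that for every label and every basis $x,y$ of $\Z^2$,
\begin{equation}\label{rule}
c_t(x)\sum_{n\in\Z}T(x,y+nx)\,c_t(y+nx)=0\qquad\text{if }T(x)<0 .
\end{equation}
The sum is finite because $T(y+nx)\to-\infty$.

The divisors \eqref{div} with $n_2=0$ cut the cone $Y>0$ into the Farey tessellation. A wall is labelled by a basis $\{x,y\}$, up to signs. It separates the chambers $\{x,y,x\pm y\}$, where $\{x,y,z\}$ denotes the open cone spanned by $xx^t,yy^t,zz^t$. The dual graph is a tree. Consider
\[
\Pi=\sum_{\mu,\nu}F_\mu(\rho)F_\nu(\sigma)\,\kappa_{\mu\cdot\nu}(v)\ket{\mu,\nu},\qquad
\kappa_\lambda(v)=\sum_{n\in\Z}\frac{e(\lambda n)}{(2\pi i(v-n))^2}.
\]
For $\pm\operatorname{Im}v>0$ we have $\kappa_\lambda=\sum|l|\,e(lv)$, summed over $l\in\lambda+\Z$ with $\pm l>0$.

Suppose $Z$ exists, and let $a(t;C)$ be the coefficient of $\mathbf e^t$ in the part $\det Y>1/4$ of the chamber $C$. Since $Z-\Pi$ is regular across $\operatorname{Im}v=0$, covariance under $GL(2,\Z)$ gives
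\begin{equation}\label{jump}
a(t;\{x,y,x+y\})-a(t;\{x,y,x-y\})=T(x,y)\,c_t(x)\,c_t(y).
\end{equation}
The form $\Phi_{10}Z$ is holomorphic, so it contains only terms with $T\ge0$. By the product formula, in a chamber with vertex $x$ the expansion of $1/\Phi_{10}$ contains only terms with $T(x)\ge-1$. The same is then true of $Z$. The chambers with vertex $x$ form a {\it fan}
\[
C_n=\{x,\ y+nx,\ y+(n+1)x\}.
\]
If $T(x)<0$ it follows that $a(t;C_n)=0$ for large $|n|$. The jumps along the fan therefore add up to zero, which is \eqref{rule}. So the sum rule is necessary.

\subsection{A solution near the cusp}

Now assume \eqref{rule}. We first construct a meromorphic function $Z_0$ which has the prescribed poles with $n_2=0$ and no others, and is invariant under the group $\mathcal P$ generated by integer translations and $GL(2,\Z)$. Related two-centred generating functions appear in \cite{BhSS,Singh}. The idea of fixing coefficients by moving to an empty chamber is from \cite{SenNeg,CNR}, and the descent we use is that of Conway's topograph \cite{Conway}.

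As the dual graph is a tree, \eqref{jump} can be solved for each $t$, uniquely up to a constant. We fix the constant without reference to a basis. Define the height of $C=\{x,y,z\}$ by $H(C)=T(x)+T(y)+T(z)$. Crossing the wall $\{x,y\}$ changes it by
\[
\delta_z=2T(x)+2T(y)-2T(z)=\pm2T(x,y).
\]
With signs chosen so that $x+y+z=0$, one checks
\begin{equation}\label{selling}
\delta_y+\delta_z=4T(x),\qquad 4T(\alpha x+\beta y)=\delta_y\alpha^2+\delta_x\beta^2+\delta_z(\alpha-\beta)^2 .
\end{equation}

{\it Case $T\ge0$.} By the first identity $H$ is convex along paths in the tree, so its minima form a connected set. Walls between minima have $T(x,y)=0$ and carry no jump. We set $a=0$ on the minima.

{\it Case where $T$ takes negative values.} Let $x$ be primitive with $T(x)<0$. By \eqref{rule}, $a(t;C_n)$ has the same value $a_x$ far out at both ends of the fan of $x$. We claim that $a_x$ does not depend on $x$. The negative directions form a connected subset of the projective line, and any two of its rational points are joined by Farey edges inside it. So it is enough to show $a_x=a_y$ for a basis with $T(x),T(y)<0$. Choose signs so that $T(x,y)\le0$.

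If $T(y)<-m_0$, then $c_t(y+nx)=0$ for all $n\ge0$. There are then no jumps in the fan of $y$, nor in the half $n\ge0$ of the fan of $x$. Thus $a_x=a(t;C_0)=a_y$. The same holds if $T(x)<-m_0$. Otherwise replace $\{x,y\}$ by the two bases $\{x,x+y\}$ and $\{x+y,y\}$. Since $T(x+y)\le T(x)+T(y)$, each has a smaller sum of values, so the process terminates in the case already treated. This proves the claim, and we set $a_x=0$.

In both cases we now have
\begin{equation}\label{bound}
a(t;C)=0\ \text{ unless }T(x),T(y),T(z)\ge-m_0,\qquad
|a(t;C)|\le\exp O\big(1+\sqrt{|H(C)|}\big).
\end{equation}
For the first statement, if $T(x)<-m_0$ then the fan of $x$ has no jumps and $a(t;C)=a_x=0$. For the second, lower the height as long as this is possible and all three values are non-negative. If $T\ge0$ this ends at a minimum. If not, the second identity in \eqref{selling} shows that it ends at a chamber with a negative vertex $x$. From there move along the fan of $x$, in the direction in which the strictly concave function $T(y+nx)$ decreases, until it is below $-m_0$. In either case we reach $a=0$ in $O(1+|H(C)|)$ steps. The values of $T$ on the walls crossed are also $O(1+|H(C)|)$, so summing \eqref{jump} gives the bound.

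By \eqref{bound} the series $Z_C=\sum_ta(t;C)\mathbf e^t$ converges absolutely and locally uniformly for $Y\in C$. For the two chambers $C_\pm$ next to $\operatorname{Im}v=0$, the functions $Z_{C_\pm}-\Pi$ have the same Fourier series, by \eqref{jump}. A domain of absolute convergence is convex, so this series also converges near the wall. Hence $Z_{C_\pm}$ continue into each other with exactly the poles of $\Pi$. Our normalization is $GL(2,\Z)$ covariant, so the same holds at every wall. The $Z_C$ glue to the required $Z_0$.

\subsection{The global solution}

Choose $n\ge3$ such that the principal congruence subgroup $\Gamma(n)$ acts trivially in the Weil representation. Let $X$ be the Satake compactification of the quotient of the Siegel upper half space by $\Gamma(n)$. It is a normal projective threefold, its boundary has codimension two, and the line bundle $\mathcal L$ of weight one forms is ample.

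Near each point of $X$ there is a meromorphic section of $\mathcal L^{-k}\otimes\C[D^2]$, defined off the boundary, with exactly the prescribed polar parts. This is clear at interior points. Up to $Sp(2,\Z)$, a boundary point has a neighbourhood whose interior part is the quotient of an open subset of $\{\det Y>1/4\}$ by a subgroup of $\mathcal P$. By \eqref{deep}, $Z_0$ is a solution there.

The differences of these local solutions are holomorphic, and extend over the boundary by normality. They define a class in $H^1(X,\mathcal L^{-k})\otimes\C[D^2]$. Mumford's vanishing theorem \cite{Mumford} states that the inverse of an ample line bundle on a normal complex projective variety of dimension at least two has $H^1=0$. The local solutions can therefore be corrected by holomorphic sections to a global solution $Z$ for $\Gamma(n)$. By (U), $Z|\gamma=Z$ for all $\gamma\in Sp(2,\Z)$. This proves statement 1.

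\subsection{Weyl reflections}\label{weyl}

{\it The sum rule holds if $F$ is $O(D)$ invariant and each of its polar terms is a multiple of $q^{-1/n}\ket\mu$ with $n$ a positive integer and $n\mu=0$.}

Indeed, let $T(x)<0$ and $c_t(x)\neq0$. Then $T(x)=-1/n$ and $\mu=\mu(x)$ is killed by $n$, so $nT(x,y)$ is an integer. The reflection $y\mapsto y+nT(x,y)x$ permutes the set $y+\Z x$, preserves $T$ and reverses the sign of $T(x,\cdot)$. It preserves $c_t$ because it is compatible with the isometry $\nu\mapsto\nu+n(\mu\cdot\nu)\mu$ of $D$. So the sum in \eqref{rule} equals its negative.

\section{Half BPS data of the CHL models}\label{s3}

We recall some facts about these models \cite{Review,PV}. Let $g(\tau)$ be the eta product of weight $k+2$ with cycle shape $1^{24}$ for $N=1$, $(1\cdot N)^{24/(N+1)}$ for prime $N$, and
\[
1^42^24^4\ \ (k=3),\qquad 1^22^23^26^2\ \ (k=2),\qquad 1^22^14^18^2\ \ (k=1)
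\]
for $N=4,6,8$. The lattice $\Lambda$ is even, of level $N$ and signature $(6,2k+2)$, and $|D|=N^{k+4}$. The form $D$ has an orthogonal summand $U_N=(\Z/N)^2$ with quadratic form $wn/N$. There is a similarity $s$ with
\[
(sM)^2=M^2/N,\qquad s\Lambda=\Lambda^*,\qquad Ns\Lambda^*=\Lambda .
\]
For $N=4$ and $8$ the group $D$ is $\Z_2^2\times\Z_4^6$ and $\Z_2\times\Z_4\times\Z_8^4$ respectively \cite{GS}. Its level and signature then allow a Jordan decomposition $D=D_J\oplus E$. Here $D_J=\Z_2\times\Z_{N/2}$ has the form $-x^2/4-y^2/N$, and $E$ is a free $\Z/N$ module of level $N$ and signature $0$ or $4$ respectively. We write $D[\ell]$ for the $\ell$-torsion of $D$, and $\sS,\sT$ for the usual generators of $SL(2,\Z)$.

\subsection{Splitting the half BPS partition function}

Call $K\subset(\Z/N)^2$ Lagrangian if it has order $N$. Define the divisor $\ell=\ell(K)$ of $N$ by requiring $(0,x)\in K$ if and only if $\ell|x$. There are $\ell$ Lagrangians with a given $\ell$. Under the right action of $SL(2,\Z)$ the cyclic ones form the orbit of $K_0=\langle(0,1)\rangle$, with stabilizer $\Gamma_0(N)$. For $N=4,8$ there is one more orbit, that of $K_1=\langle(0,2),(N/2,0)\rangle$, with stabilizer $\Gamma_0(N/4)$. We set
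\begin{equation}\label{FK}
F_{K_0}=\frac{\ket0}{g(\tau)},\qquad F_{K_1}=\frac12\sum_{\mu\in D[2]}h_\mu(\tau)\ket\mu,\qquad F_{K\gamma}=F_K|\gamma .
\end{equation}
The sum over the first orbit is the lift used by Scheithauer \cite{Sch}. Explicit corrections to it for $N=4,8$ occur in \cite{HS,DSW}. We need the following form of them.

Let $A_x,B_x$ ($x\in\Z_2$) be the theta components of the weak Jacobi forms $\phi_{-2,1}$, $\phi_{0,1}$. Their leading terms are $A_0=-2$, $B_0=10$, $A_1=B_1=q^{-1/4}$. With $\mathcal E=2E_2(2\tau)-E_2(\tau)$, define
\begin{align*}
N=4:\quad h_{xy}&=A_x(\tau)A_y(\tau),\\
N=8:\quad h_{xy}&=\tfrac1{12}\big[(B_x+\mathcal EA_x)(\tau)\,A_y(2\tau)-2A_x(\tau)B_y(2\tau)\big].
\end{align*}
For $\mu=(x,Ny/4,\epsilon)\in D[2]$ put $h_\mu=h_{xy}$. This depends only on $\mu^2/2$. In both cases $h_{00}=16/N+O(q)$, and the only polar terms are $q^{-1/2}$ and $-2q^{-1/4}$.

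The definition \eqref{FK} is consistent. First, $\Gamma_0(N)$ acts on $\ket0$ by the character of $g$, namely the Kronecker symbol of $(-N)^k$. Next, the $h_{xy}$ are the theta components of a Jacobi form $\phi(\tau,z_1,z_2)$ of index $(1,N/4)$ for $\Gamma_0(N/4)$. Finally, the indicator function of $E[2]$ is $\Gamma_0(N/4)$ invariant, because $E[2]$ is isotropic and $E[2]^\perp/E[2]$ has level $N/4$.

We shall need
\begin{equation}\label{FS}
F_{K_0}|\sS=\frac1N\sum_{\mu\in D}\frac{\ket\mu}{g(\tau/N)},\qquad
F_{K_1}|\sS=\frac14\sum_{(x,y,\epsilon)\in D[4]}h_{yx}(\tau/2)\ket{x,y,\epsilon}\quad(N=8).
\end{equation}
The first follows from the transformation of $\eta$. For the second, $\sS$ sends
\[
\phi_{-2,1}(2\tau,2z)\to4\phi_{-2,1}(\tau/2,z),\quad
\phi_{0,1}(2\tau,2z)\to\phi_{0,1}(\tau/2,z),\quad
\mathcal E(\tau)\to-\tfrac12\mathcal E(\tau/2),
\]
so that $\phi|\sS=-2\phi(\tau/2,z_2,z_1/2)$. It also sends the indicator of $E[2]$ to $-1/4$ times that of $E[4]$.

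{\it Every polar exponent of $F_K$ is $-1/n$ with $\ell(K)|n$.} For cyclic $K$, the relevant image of $1/g$ starts with $q^{-1/\ell}$, by the order formula for eta products at the cusp with denominator $N/\ell$. The width of this cusp divides $\ell$, so there is no further polar term. For the other $K$ the exponents are $-1/2,-1/4$ when $\ell=2$, and by \eqref{FS} they are $-1/4,-1/8$ when $\ell=4$.

For $M\in\Lambda^*$ we denote by $f_\ell(M)$ the coefficient of $q^{M^2/2}\ket{M+\Lambda}$ in $\sum_{\ell(K)=\ell}F_K$.

\subsection{Fricke symmetry}\label{fr1}

Regard the components of a form as a function of $X\in V=\Lambda\otimes\Q$, or of $X\in V^2$ in genus two, extended by zero. On functions which are supported on a lattice and periodic under a lattice, the Weil representation extends to rational symplectic matrices \cite{Weil}. For a form $G$ of weight $w$ and a positive diagonal matrix $a$,
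\[
(G|\diag(a,a^{-1}))_X(\Omega)=(\det a)^{w+k+4}\,G_{Xa^{-1}}(a\Omega a).
\]
Since $Ns$ multiplies the quadratic form by $N$, the action extends to similitudes of multiplier $N$ through
\[
(G|\diag(1,N))_X(\Omega)=G_{NsX}(\Omega/N).
\]

Let $W$ be an integral similitude of multiplier $N$. Put $\overline W=NW^{-1}$, and let $K(W)$ be the row span of $W$ mod $N$. Every Lagrangian arises in this way, and determines $W$ up to left multiplication by an integral symplectic matrix. We claim
\begin{equation}\label{F1}
F_{K(\overline W)}|W=N\,F_{K(W)} .
\end{equation}
Under $W\to\gamma W\gamma'$ both sides are slashed by $\gamma'$. So it suffices to check $W=\diag(1,N)$ and, for $N=4,8$, $W=\diag(2,N/2)$. The first case is the first equation in \eqref{FS}. In the second the left side is $4F_{K_1,\,NsX/2}(4\tau/N)$. For $N=4$ this is $4F_{K_1,X}$, because $2s$ is an isometry of $\Lambda^*\cap\frac12\Lambda$. For $N=8$ it is eight times the second expression in \eqref{FS}, because $4s$ maps $\Lambda^*\cap\frac14\Lambda$ onto $\Lambda^*\cap\frac12\Lambda$ and doubles norms. This proves \eqref{F1}.

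Now let $\bar\ell=N/\ell$ and take $W=\diag(\bar\ell,\ell)\left(\begin{smallmatrix}1&B\\0&1\end{smallmatrix}\right)$ with $\bar\ell B$ integral. The translation by $B$ does not affect the coefficient of $q^{X^2/2}$ in the component $X$. As $B$ varies, $K(W)$ and $K(\overline W)$ run uniformly over the Lagrangians with invariants $\ell$ and $\bar\ell$. Averaging \eqref{F1} gives $Nf_\ell(M)/\ell=\bar\ell^{\,2}f_{\bar\ell}(\ell sM)/\bar\ell$, that is,
\begin{equation}\label{fF}
f_\ell(M)=f_{N/\ell}(\ell sM).
\end{equation}

\subsection{Comparison with the perturbative spectrum}

Let $F$ be the generating function of perturbative half BPS states. It is the vector valued character of the $\Z_N$ orbifold of the coinvariant lattice theory, divided by $\eta^{2k+4}$. We claim
\begin{equation}\label{pert}
F=\sum_KF_K .
\end{equation}
For square-free $N$ this is a result of M\"oller \cite[\S7.6]{Moller}.

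For $N=4,8$ we use the classification in \cite[Theorems 5.5 and 5.15]{DSW}. For these two discriminant forms it says that, up to $O(D)$, only one modular form of weight $-k-2$ has the following two properties: its zero component is $q^{-1}+2(k+2)+O(q)$, and each polar term is $q^{-1/n}\ket\mu$ with coefficient one and $\mu$ of order $n$. The form $F$ has these properties, since it is the theta decomposition of the character of a holomorphic $c=24$ theory \cite{Lam,DSW}. The right side of \eqref{pert} is $O(D)$ invariant, so it remains to check them for that side.

For $K=\langle(N/2,1)\rangle=K_0\sS\sT^{N/2}\sS$, equation \eqref{FS} gives
\[
F_{K,\nu}=\frac{G(\nu)\,(\tau/i)^{k+2}}{N\sqrt{|D|}\;g\big(\frac12-\frac1{N\tau}\big)},\qquad
G(\nu)=\sum_{\mu\in D}e\Big(\mu\cdot\nu-\frac N2\,\frac{\mu^2}2\Big).
\]
The Gauss sum is real. It vanishes unless $\nu\in D[2]$ and $\nu^2/2\equiv1/2$, and then its square is $|D|\,|D[N/2]|$. Also $-g(\tau+\frac12)$ is the eta quotient $1^{-4}2^{14}$ for $N=4$ and $1^{-2}2^74^{-1}8^2$ for $N=8$. In both cases the polar part of $F_{K,\nu}$ is therefore $-\frac12\operatorname{sgn}G(\nu)\,q^{-1/2}$. For $M^2<0$ we obtain the following values, all others being zero.
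\begin{itemize}
\item $f_1=1$ for $M\in\Lambda$, $M^2=-2$, and $f_N=1$ for $M^2=-2/N$.
\item For $2M\in\Lambda$: $f_2=\frac12(1-\operatorname{sgn}G(M))$ if $M^2=-1$, and $f_2=-1$ if $M^2=-\frac12$.
\item For $N=8$ and $4M\in\Lambda$, by \eqref{fF}: $f_4=\frac12(1-\operatorname{sgn}G(4sM))$ if $M^2=-\frac12$, and $f_4=-1$ if $M^2=-\frac14$.
\end{itemize}
The entries $-1$ sit exactly on the classes whose order is too small, and we need them to cancel. The one with $M^2=-2/N$ cancels against $f_N$. For $N=8$ there remains the case $2M\in\Lambda$, $M^2=-\frac12$. Here the class $\beta$ of $2sM$ lies in $D[4]$ and has $\beta^2/2=-1/8$, so $\beta=(0,\pm1,2\epsilon)$ with $2\epsilon$ isotropic. Completing the square gives $G(2\beta)=8\sum_{\mu\in E}e(-2\mu^2)$. This is negative, since signature 4 means that $E/2E$ has Arf invariant one. So $f_4(M)=1$, as needed.

Finally the constant term $\sum_\ell f_\ell(0)$ is $4+2+4=10$ for $N=4$ and $2+1+1+2=6$ for $N=8$. This proves \eqref{pert}.

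\section{A proposal for dyons of arbitrary charge}\label{s4}

Let $D_j=D\oplus U_N^{\,j}$. The case $j=1$ is the discriminant form of the lattice which governs the three dimensional theory in \cite{BCP}. In each $U_N$ we take the partial Fourier transform $G_{(w,x)}=\sum_ne(n\cdot x/N)\,G_{w,n}$. This standard device (see \cite{WW}) turns a form for $D_j$ into a family of {\it blocks} $G_{u_1\dots u_j}$ for $D$. The $u_i$ lie in $(\Z/N)^2$ in genus one and in $(\Z/N)^4$ in genus two, and modularity reads $G_u|\gamma=G_{u\gamma}$. Define a form $F^{(j)}$ for $D_j$ by
\[
F^{(j)}_{u_1\dots u_j}=\sum_{K\ni u_1,\dots,u_j}F_K .
\]
In the original basis the terms $K_0$ and $K_1$ are $\ket0/g$ and $2^{-j-1}\sum_{\mu\in D_j[2]}h_\mu\ket\mu$, with $h_\mu$ determined by $\mu^2/2$. Both are $O(D_j)$ invariant. So is every other term, since $O(D_j)$ commutes with the Weil representation.

For $\beta\in D$ the group $O(D_1)$ contains the Eichler transformation
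\begin{equation}\label{eich}
(\mu,w,n)\mapsto(\mu+w\beta,\ w,\ n-N\mu\cdot\beta-wN\beta^2/2).
\end{equation}
It multiplies the component $\mu$ of the block $(0,x)$ by $e(\pm x\,\mu\cdot\beta)$. Invariance thus forces $F_K$ to be supported on $D[\ell(K)]$. The partial Fourier transform of the indicator of $K$ is supported on $U_N[\ell(K)]$. Hence the term $K$ of $F^{(j)}$ is supported on $D_j[\ell(K)]$. Given the polar exponents found in \S\ref{s3}, $F^{(j)}$ meets the conditions of \S\ref{weyl}. We obtain a Siegel modular form $Z^{(j)}$, which is $O(D_j)$ invariant by (U).

Now let $K\subset(\Z/N)^4$ be Lagrangian, that is, isotropic of order $N^2$. Choose generators $u_1,\dots,u_j$ and put $Z_K=Z^{(j)}_{u_1\dots u_j}$. We say that $K$ {\it splits} if $K=K'\oplus K''$ with respect to $SL(2,\Z)^2$. An inclusion $K\subset K'\oplus K''$ of Lagrangians is an equality, so near $v=0$
\begin{equation}\label{ZK}
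Z_K=\begin{cases}F_{K'}(\rho)\otimes F_{K''}(\sigma)/(2\pi iv)^2+O(1)&\text{if }K=K'\oplus K'',\\ O(1)&\text{if $K$ does not split.}\end{cases}
\end{equation}
The same formula for the groups $K\gamma$ gives all the other poles. By (U), $Z_K$ is therefore independent of the generators, and
\[
Z_K|\gamma=Z_{K\gamma},\qquad Z^{(1)}_u=\sum_{K\ni u}Z_K .
\]
Let $S(K)=\{x\in\Z^2:(0,x)\in K\}$. Including $(0,x)$ among the generators and using \eqref{eich}, we find that $Z_K$ contains only labels with
\begin{equation}\label{supp}
\mu(S(K))=0 .
\end{equation}

The moduli enter through the contour of \cite{CV,BSS}, whose imaginary part is a large multiple of
\[
Y=\frac1{\tau_2}\begin{pmatrix}1&-\tau_1\\-\tau_1&|\tau|^2\end{pmatrix}
+\frac1{|Q_R\wedge P_R|}\begin{pmatrix}P_R^2&-Q_R\cdot P_R\\-Q_R\cdot P_R&Q_R^2\end{pmatrix}.
\]
In this formula $\tau$ is the axion-dilaton and $Q_R,P_R$ are the right-moving projections of the charges. The tensor
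\[
\cY=Y_{11}\,Q\otimes Q+Y_{12}(Q\otimes P+P\otimes Q)+Y_{22}\,P\otimes P
\]
is invariant under $SL(2,\mathbb R)$ and covariant under isometries.

Given $NR\subset S\subset R\subset\Lambda^*$ in the plane of $Q$ and $P$, identify $R$ with $\Z^2$ by a basis. Reduction mod $\Lambda$ and the form $M^2/2$ define a label $t_R$, and $\cY$ defines a chamber. We set
\begin{equation}\label{zdef}
z(R,S)=\sum_{K:\,S(K)=S}\big(\text{coefficient of $\mathbf e^{t_R}$ in $Z_K$, in the chamber of $\cY$}\big).
\end{equation}
By $GL(2,\Z)$ covariance this is independent of the basis. This completes the definition of \eqref{main}.

There is no freedom in this construction, in the following sense. For fixed $R$ the sum over $S\ni P$ is a coefficient of the block $Z^{(1)}_{(0,x)}$, where $x$ lists the coordinates of $P$. So \eqref{main} is built from a single Siegel modular form for $D_1$, as in \cite{BCP}, and by (U) this form is determined by $F^{(1)}$. Moreover, {\it $F^{(1)}$ is the only $O(D_1)$ invariant form whose block $u=0$ is $F$.}

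To see this, let $G$ be the difference of two such forms. Then $\sum_nG(\mu,0,n)=0$ for all $\mu\in D$. If $G\ne0$, take an element of maximal order in its support. The summand $U_N^2\subset D_1$ is the space of $2\times2$ matrices with the form $\det/N$. By the Smith normal form we may therefore take this element to be $(\mu,0,0)$. Each $(\mu,0,n)$ either has larger order or is equivalent to $(\mu,0,0)$ by \eqref{eich}. The sum is then a positive multiple of $G(\mu,0,0)$, a contradiction.

\section{Duality symmetries}

Invariance under $O(\Lambda)$ follows from the $O(D)$ invariance of the $Z_K$.

Next take $(Q,P)\to(aQ+bP,cQ+dP)$ in $\Gamma_0(N)$. It preserves $\cY$ and $\Z Q+\Z P$. It preserves the conditions $Q\in R$, $P\in S$, because $NR\subset S\subset R$. It changes $Q\cdot P$ by the even integer $acQ^2+bdP^2+2bc\,Q\cdot P$. So each term of \eqref{main} is invariant.

Fricke duality sends $(Q,P)$ to $(Q',P')=(sP,-NsQ)$, and $\cY$ to a positive multiple of $(s\otimes s)\cY$. We first prove the genus two version of \eqref{F1},
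\begin{equation}\label{F2}
Z_{K(\overline W)}|W=N^4Z_{K(W)} .
\end{equation}
The right side has a pole along $\gamma'\{v=0\}$ exactly when $K(W\gamma')$ splits. This means $W\gamma'=\gamma W_0$ with $\gamma\in Sp(2,\Z)$ and $W_0=W'\oplus W''$. The left side has a pole along $W^{-1}\gamma\{v=0\}$ exactly when $K(\overline W\gamma)$ splits, that is, when $\overline W\gamma=\gamma'\overline W_0$. These are the same condition and the same divisor. So it suffices to compare the two sides at $v=0$ for $W=W_0$. There \eqref{F1} gives a factor $N$ for each of $W'$ and $W''$, and the rescaling $v\to v/N$ gives $N^2$. The polar parts agree, and (U) proves \eqref{F2}.

Choose a basis $M_1,M_2$ of $R$ such that $\ell_1M_1,\ell_2M_2$ is a basis of $S$. The Lagrangians with $S(K)=S$ are the $K(W)$ with
\[
W=\diag(\bar\ell_1,\bar\ell_2,\ell_1,\ell_2)\begin{pmatrix}1&B\\0&1\end{pmatrix}
\]
integral and $B$ symmetric. Their number is $n(\ell)=\ell_1\ell_2\gcd(\ell_1,\ell_2)$. Averaging \eqref{F2} over $B$ as in \S\ref{fr1} gives
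\[
N^4\,\frac{z(R,S)}{n(\ell)}=(\bar\ell_1\bar\ell_2)^4\,\frac{z(R',S')}{n(\bar\ell)},\qquad (R',S')=(sS,NsR).
\]
Since $n(\ell)/n(\bar\ell)=(N/\bar\ell_1\bar\ell_2)^3$, this says $z(R,S)=(\bar\ell_1\bar\ell_2/N)\,z(R',S')$. On the other hand
\[
[R':\Z Q'+\Z P']=[S:\Z NQ+\Z P]=\frac{\bar\ell_1\bar\ell_2}N\,[R:\Z Q+\Z P].
\]
The map $(R,S)\mapsto(R',S')$ is a bijection between the terms of $d(Q,P)$ and those of $d(Q',P')$, and $Q'\cdot P'=-Q\cdot P$. The two sums thus agree term by term. This proves statement 3.

\section{Wall crossing}

A pair of distinct rational lines in the plane of $Q$ and $P$ defines a decomposition $(Q,P)=\gamma_1+\gamma_2$. The corresponding wall of marginal stability is the locus where the mixed component of $\cY$ with respect to these lines vanishes \cite[\S4]{BSS}.

By \eqref{ZK}, the term $(R,S)$ jumps at a generic point of this wall only if
\[
R=\Z M_1\oplus\Z M_2,\qquad S=\Z\ell_1M_1\oplus\Z\ell_2M_2,
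\]
with $M_i$ on the two lines. Every jump of every term is of this kind. By \eqref{jump} the jump of $z(R,S)$ is $(M_1\cdot M_2)f_{\ell_1}(M_1)f_{\ell_2}(M_2)$.

Write $\gamma_i=(a_iM_i,c_iM_i)$. The conditions $Q\in R$, $P\in S$ say that $a_i,c_i$ are integers and $\ell_i|c_i$. The condition $S\subset\Lambda$ is already enforced by the support of the $f_\ell$. Fix the directions of $M_1,M_2$ once for all terms, so that $a_1c_2-a_2c_1>0$. Then
\[
[R:\Z Q+\Z P]\;M_1\cdot M_2=(a_1c_2-a_2c_1)\,M_1\cdot M_2=\langle\gamma_1,\gamma_2\rangle
\]
is the same for all terms, and the sum factorizes:
\[
\Delta d=(-1)^{Q\cdot P+1}\langle\gamma_1,\gamma_2\rangle\,\chi(\gamma_1)\chi(\gamma_2),\qquad
\chi(\gamma)=\sum_{\gamma=(aM,cM)}\ \sum_{\ell|\gcd(c,N)}f_\ell(M).
\]
The outer sum is over $a,c\in\Z$ and $M\in\Lambda^*$, up to a common sign. Since $f_\ell(M)\ne0$ requires $\ell M\in\Lambda$, the function $\chi$ vanishes off the charge lattice $\Lambda^*\oplus\Lambda$. Thus there are no jumps at decays forbidden by charge quantization.

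For allowed decays, $Q\cdot P\equiv Q_1\cdot P_1+Q_2\cdot P_2+\langle\gamma_1,\gamma_2\rangle$ mod 2. We obtain \eqref{wc}, with $d_h$ defined recursively for half BPS $\gamma=(Q,P)$ by
\begin{equation}\label{dh}
\sum_{n|\gamma}d_h(\gamma/n)=(-1)^{Q\cdot P}\chi(\gamma).
\end{equation}
Here $n|\gamma$ means $\gamma/n\in\Lambda^*\oplus\Lambda$. For $\gamma=(Q,0)$ this gives $d_h=\sum_{\ell|N}f_\ell(Q)$, which is the perturbative index by \eqref{pert}. The function $\chi$ is $O(\Lambda)$ invariant because the $f_\ell$ are, and $\Gamma_0(N)$ invariant because $\gcd(c,N)$ is. It is Fricke invariant by \eqref{fF} and the bijection
\[
(a,c,M,\ell)\mapsto(c/\ell,\ -Na/\ell,\ \ell sM,\ N/\ell).
\]
This proves statement 4.

\section{Black hole entropy}\label{s7}

Let $L_0$ be the lattice of row vectors $(0,0,*,*)$. For the divisor $\gamma\{v=0\}$, the integer $n_2$ in \eqref{div} is, up to sign, the determinant of the projection of $L_0\gamma$ to the first symplectic plane. It follows that $(K_0\oplus K_0)\gamma$, which is $L_0\gamma$ mod $N$, splits exactly when $N|n_2$.

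By \eqref{supp}, $Z_{K_0\oplus K_0}$ has only the component $\ket{0,0}$. The weight $k$ form $\widehat\Phi$ of \cite{DJS,Review} has double zeroes on the divisors with $N|n_2$, and behaves as $(2\pi iv)^2g(\rho)g(\sigma)$ at $v=0$. Its product with this component is holomorphic of weight zero, hence constant. Therefore
\begin{equation}\label{free}
Z_{K_0\oplus K_0}=\ket{0,0}/\widehat\Phi .
\end{equation}

The sum \eqref{main} always contains the term $R=\Z Q+\Z P$, $S=\Z NQ+\Z P$. It comes from the $N$ groups $K_0\sS\sT^b\oplus K_0$. The image of $\widehat\Phi$ under $\sS$ in the first factor is $\widetilde\Phi$, normalized to behave as $(2\pi iv)^2g(\rho/N)g(\sigma)$. So this term is precisely the twisted sector index $d_{\rm tw}(Q^2,P^2,Q\cdot P)$.

The other terms with $R=\Z Q+\Z P$ have no poles with $|n_2|=1$. Indeed, let $K\ni(0,0,0,1)$ and $K\gamma=K'\oplus K''$, with $|n_2|=1$. The projection of $L_0\gamma$ to the first plane is injective mod $N$, so it embeds $S(K)/N\Z^2$ in $K'$. Since $|K'|=N$, this forces $S(K)=N\Z\oplus\Z$. By \eqref{deep}, the contour for the other terms can thus be moved within its chamber to any $Y$ with $\det Y>1/16$.

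For a larger lattice $R$, the matrix of $\cY$ in a basis of $R$ has determinant $[R:\Z Q+\Z P]^2\det Y>1/4$. The same contour is therefore allowed for those terms too. Bounding the Fourier integrals gives, for $Y$ off the walls and $\det Y>1/16$,
\[
|d-d_{\rm tw}|\le C\,\exp\pi\big(Y_{11}Q^2+2Y_{12}\,Q\cdot P+Y_{22}P^2\big).
\]
The constant $C$ depends only on $Y$ and on a bound for the torsion, which is the index of $\Z Q+\Z P$ in its saturation in $\Lambda^*$.

At the attractor point $Y$ is proportional to $\left(\begin{smallmatrix}P^2&-Q\cdot P\\-Q\cdot P&Q^2\end{smallmatrix}\right)$. The exponent then tends to $S_0/2$ as $\det Y\to1/16$, which proves statement 5. The index $d_{\rm tw}$ is known to reproduce $S_0$ together with the Gauss--Bonnet correction \cite{DJS,Review}. Hence so does \eqref{main}, in every charge sector.

\section{Examples}

\subsection{Square-free $N$}

Here the Lagrangians form one orbit, so \eqref{free} gives all the $Z_K$. This makes \eqref{main} explicit for $N=6$.

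For $N=1$ it is a sum over overlattices of coefficients of $1/\Phi_{10}$, weighted by the index. It reduces to the formula of \cite{BSS} for torsion two, and to that of \cite{BSS2,DGM} for higher torsion.

For prime $N$ there are three types of term. The term $S=R$ is a coefficient of $1/\widehat\Phi$, and a term with $[R:S]=N$ is a coefficient of $1/\widetilde\Phi$. For $S=NR$ the Fricke relation gives $z(R,NR)=z(NsR,NsR)/N$. These are the three sums in eq.~(2.14) of \cite{BCP}.

\subsection{The $\Z_4$ model}

There are three orbits, represented by $K_0\oplus K_0$, $K_1\oplus K_0$ and $K_1\oplus K_1$. The first is given by \eqref{free}.

For the second, define
\[
\Theta_x=\sum_{l\in x+2\Z,\ l'\in2\Z}e\big((l^2\rho+2ll'v+l'^2\sigma)/4\big).
\]
Let $\Delta_2$ be the weight two form of Gritsenko and Nikulin \cite{GN} for the paramodular group of level two. Near $v=0$ it behaves as $2\pi iv\,\eta(\rho)^6\eta(2\sigma)^6$. Then
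\begin{equation}\label{mixed}
Z_{K_1\oplus K_0}=\frac1{2\Delta_2^2}\sum_{\mu=(x,y,\epsilon)\in D[2]}(-1)^{x+y}\,\Theta_{x+1}\Theta_{y+1}\,\ket{\mu,0}.
\end{equation}

To prove this, note that by \eqref{supp} only these components occur. Invariance under $\sS$ in the first factor makes them independent of $\epsilon$; call them $Z_{xy}$. Contract the first $\Z_2$ of $D_J$ with the genus two theta series of the lattice $A_1$. This commutes with the modular group. It removes all the poles, because $\phi_{-2,1}(\tau,0)=0$ and the theta series are even in $v$. The result has weight $-5/2$, so $\sum_xZ_{xy}\Theta_x=0$. Likewise $\sum_yZ_{xy}\Theta_y=0$.

Thus $Z_{xy}=(-1)^{x+y}\Theta_{x+1}\Theta_{y+1}\Psi$ with $\Psi$ of weight $-4$. As $\Theta_0$ and $\Theta_1$ have no common zero, $\Psi$ has at most double poles. They lie on the orbit of $v=0$ under the stabilizer of $K_1\oplus K_0$. This group fixes $(0,0,0,1)$ mod 2, so it is contained in the paramodular group. Hence $\Delta_2^2\Psi$ is holomorphic of weight zero, and so constant. Comparison with \eqref{ZK} gives the value $1/2$. Here one uses $A_x=(-1)^{x+1}\vartheta_{x+1}/\eta^6$ and $g\,\vartheta_0^2=\eta(2\tau)^{12}$, where $\vartheta_x=\sum_{l\in x+2\Z}q^{l^2/4}$.

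For the third orbit, let $\Xi[\delta]$ be the weight eight forms in the two-loop superstring measure \cite{DP,CDG}, labelled by the ten even characteristics. They are permuted by $Sp(2,\Z)$ and are divisible by $\theta[\delta]^4$. At $v=0$ they factorize into the genus one forms $\eta^{12}\theta_3^4$, $-\eta^{12}\theta_4^4$, $-\eta^{12}\theta_2^4$. Then $Z_{K_1\oplus K_1}$ is the indicator of $E[2]^2$ times the vector of theta components of
\[
\frac1{16\,\Phi_{10}}\sum_\delta\Xi[\delta]\,\frac{\theta[\delta](z+z')\,\theta[\delta](z-z')}{\theta[\delta](0)^2}.
\]
Indeed this is a Jacobi form of genus two, weight $-2$ and index $(1,1)$. By the addition formula its theta components are constant linear combinations of the functions $\Xi[\delta]/(\theta[\delta]^2\Phi_{10})$, which are even in $v$. Riemann's identity
\[
\sum_{i=2}^4(-1)^{i+1}\theta_i(0)^2\,\theta_i(z+z')\,\theta_i(z-z')=2\eta^{12}\phi_{-2,1}(\tau,z)\,\phi_{-2,1}(\tau,z')
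\]
shows that their pole is \eqref{ZK}, and (U) gives the claim.

As an illustration, let $Q,P\in\Lambda$ span a primitive sublattice of $\Lambda^*$. For these untwisted dyons, $(-1)^{Q\cdot P+1}d(Q,P)$ is the coefficient of $e^{i\pi(\rho Q^2+\sigma P^2+2vQ\cdot P)}$ in
\[
\frac1{\widetilde\Phi}+\frac1{\widehat\Phi}+\frac{\Theta_1^2}{2\Delta_2^2}.
\]
The last term has no analogue for prime $N$. Without it the residue at $v=0$ would not reproduce the perturbative spectrum \eqref{pert}.

\end{document}
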